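\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{ques*}{Question}
\newtheorem*{con*}{Construction}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[The first $2g-3$ eigenvalues for large genus]{On the first $2g-3$ eigenvalues of closed hyperbolic surfaces for large genus}
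\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_g$ be a closed hyperbolic surface of genus $g$, and let $\sL_k(X_g)$ be the least length of a simple closed multi-geodesic cutting it into $k+1$ components. We show that for all $1\leq k\leq 2g-3$ the eigenvalue $\lambda_k(X_g)$ lies between $\frac{\sL_k(X_g)}{g^2}$ and $\sL_k(X_g)$, up to constants independent of both $g$ and $k$.

More precisely, the supremum of $\frac{\lambda_k}{\sL_k}$ over moduli space is comparable to $1$, and its infimum is comparable to the reciprocal of $(2g-2-k)^2+\sup\sL_k$. It follows that an inequality proposed by Wu and Xue fails along every unbounded sequence of indices. We prove a sharp corrected form of it.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface has many small eigenvalues when it can be cut into many pieces along short curves. This article is about the exact form of that principle when the genus and the number of pieces are both allowed to grow. For a closed hyperbolic surface $X_g$ of genus $g\geq 2$, write
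\[0=\lambda_0(X_g)<\lambda_1(X_g)\leq \lambda_2(X_g)\leq\cdots\]
for the eigenvalues of the Laplacian, repeated according to multiplicity. The relevant indices are $1\leq k\leq 2g-3$: Buser \cite{Bus77} found surfaces with $\lambda_{2g-3}$ as small as one likes, while $\lambda_{2g-2}>\frac14$ by Otal-Rosas \cite{OR09}.

\begin{definition*}
Let $X$ be a compact hyperbolic surface with possibly empty geodesic boundary, and let $1\leq k\leq|\chi(X)|-1$. Then $\sL_k(X)$ is the least total length of a family of disjoint simple closed geodesics whose complement in $X$ has $k+1$ components.
\end{definition*}

\noindent Let $\sM_g$ be the moduli space of closed hyperbolic surfaces of genus $g$. By a theorem of Schoen-Wolpert-Yau \cite{SWY80} (see also Dodziuk-Randol \cite{DR86}), the two numbers
\[\alpha_k(g)=\inf_{X_g\in\sM_g}\frac{\lambda_k(X_g)}{\sL_k(X_g)}\quad\text{and}\quad\beta_k(g)=\sup_{X_g\in\sM_g}\frac{\lambda_k(X_g)}{\sL_k(X_g)}\]
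are positive and finite. Wu-Xue \cite{WX22a,WX22b} proved that $\alpha_1(g)\asymp g^{-2}$. They raised the following question, which we take from its statement in \cite{HW22}.

\begin{ques*}
Does $\lambda_k(X_g)\succ \frac{k\cdot\sL_k(X_g)}{g^2}$ hold uniformly in $g\geq2$, $k\in[1,2g-3]$ and $X_g\in\sM_g$?
\end{ques*}

\noindent He-Wu \cite{HW22} proved that $\alpha_2(g)\asymp g^{-2}$ and $\beta_2(g)\asymp1$. They noted that their method applies to each fixed $k$, and that their upper bound persists for $k\prec\ln g$. They left the question open for indices depending on $g$. For such indices Gross-Lachman-Nachmias \cite{GLN24} proved the sharp bound $\lambda_k(X_g)\succ\frac{k^2}{I(X_g)g^2}$, where $I(X_g)$ is the mean value of $\max\{1,\mathrm{inj}^{-2}\}$ on $X_g$. That bound tends to $0$ when a single non-separating geodesic is pinched, and it does not control $\alpha_k(g)$. Our first result covers all indices.

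\begin{theorem}\label{mt-1}
For all $g\geq2$, $k\in[1,2g-3]$ and $X_g\in\sM_g$,
\[\frac{\sL_k(X_g)}{g^2}\prec\lambda_k(X_g)\prec\sL_k(X_g),\]
with constants independent of $g$ and $k$. Moreover, for all such $g$ and $k$ there are $\mathcal X_{g,k},\mathcal Y_{g,k}\in\sM_g$ with
\[\lambda_k(\mathcal X_{g,k})\asymp\frac{\sL_k(\mathcal X_{g,k})}{(2g-2-k)^2+k}\quad\text{and}\quad\lambda_k(\mathcal Y_{g,k})\asymp\sL_k(\mathcal Y_{g,k}).\]
\end{theorem}

\begin{rem*}
The case $k=2$ is \cite[Theorem 1]{HW22}. The examples show that the upper bound is optimal for every $k$, and that the lower bound is optimal for $k\leq(2-\epsilon)g$, for any fixed $\epsilon>0$.
\end{rem*}

The lower bound comes from a finer inequality, which compares $\sL_k$ with every eigenvalue of index $m\geq k$ and allows boundary. For integers $1\leq k\leq m\leq n-1$ put
\[D_n(k,m)=k+\frac{k\,(n-m)^2}{m\,(m-k+1)}.\]

\begin{theorem}\label{mt-2}
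For every $L>0$ there is $C(L)>0$ with the following property. Let $X$ be a compact hyperbolic surface whose boundary is empty or consists of geodesics of length at most $L$, and let $n=|\chi(X)|$. Then for all $1\leq k\leq m\leq n-1$, the $m$-th positive Neumann eigenvalue of $X$ satisfies
\[\sigma_m(X)\geq C(L)\cdot\min\left\{1,\ \frac{\sL_k(X)}{D_n(k,m)}\right\}.\]
\end{theorem}

\noindent For closed surfaces this is optimal for every triple $(g,k,m)$; see Theorem \ref{mt-lb}. The case $k=m=1$ is \cite[Theorem 2]{HW22}. Bounds of Schoen-Wolpert-Yau type for higher Neumann eigenvalues also appear in \cite{CCH26}, in connection with the Steklov problem. Taking $m=2k$ shows that the factor $k$ in the question does appear once the index of the eigenvalue is doubled: for all $k\in[1,2g-3]$,
\begin{equation}\label{doubled}
\lambda_{2k}(X_g)\succ\min\left\{1,\ \frac{k\cdot\sL_k(X_g)}{g^2}\right\}.
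\end{equation}

Finally we identify the best constants in the theorem of Schoen-Wolpert-Yau. Put $\sL_k^{\max}(g)=\sup_{X_g\in\sM_g}\sL_k(X_g)$.

\begin{theorem}\label{mt-3}
For all $g\geq2$ and $k\in[1,2g-3]$,
\[\alpha_k(g)\asymp\frac{1}{(2g-2-k)^2+\sL_k^{\max}(g)}\quad\text{and}\quad\beta_k(g)\asymp1.\]
In particular:
\begin{enumerate}
\item $\alpha_k(g)\asymp(2g-2-k)^{-2}$ whenever $k\leq2g-2-(g\ln g)^{3/4}$;
\item $\frac{g^2}{k}\alpha_k(g)\prec\frac{1}{\ln(k+1)}$. So the inequality in the question holds along a sequence $k=k(g)$ if and only if $k(g)$ is bounded.
\end{enumerate}
\end{theorem}

\noindent Part (1) uses the recent preprint \cite{Par26} of Parlier, and nothing else in this article depends on it. For the last $(g\ln g)^{3/4}$ indices, Theorem \ref{mt-3} reduces the order of $\alpha_k(g)$ to a purely geometric problem, which we do not solve. For $k=2g-3$ this is essentially the problem of Guth-Parlier-Young \cite{GPY11} on the total length of pants decompositions.

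\subsection*{Strategy on the proof.} Most of the work goes into Theorem \ref{mt-2}.

\underline{Optimal lower bound:} we replace $X$ by a weighted graph in which every cut of weight less than $1$ is a multi-geodesic of the same length. We cut repeatedly along a lightest cut, as in the algorithm of Saran-Vazirani \cite{SV95} for minimum $k$-cuts. Instead of estimating only the first eigenvalue of each piece, we count all of its small eigenvalues. This shows that the $i$-th cut has length
\[\prec\sigma_m(X)\left(\frac{n-i}{m+1-i}\right)^2.\]
The process stops when no cut of weight less than $1$ remains. We do not go on to cut along long geodesics, because Neumann eigenvalues of surfaces with long boundary behave badly \cite{HW22}. Instead we find all the remaining cuts at once. A piece with $j$ small positive eigenvalues contains disjoint regions of controlled area and small isoperimetric ratio, whose total area is a large multiple of $j$. Straightening them and applying Bers' theorem gives $j$ short pairs of pants. The extremal examples are the chains of pants of \cite{WX22b}, with two different cuff lengths.

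\underline{Optimal upper bound:} the inequality follows from test functions as in \cite{SWY80,HW22}. The surface $\mathcal Y_{g,k}$ is another explicit chain of pants.

\subsection*{Notations.} We write $a\prec b$ or $b\succ a$ if $a\leq Cb$ for a universal constant $C>0$, and $a\asymp b$ if $a\prec b\prec a$. In Section \ref{s-neumann} only, the constant may depend on $L$. It never depends on the topology or on an index. Surfaces are orientable, and connected unless stated otherwise. The cardinality of a finite set $A$ is $|A|$.

\subsection*{Plan of the paper.} Section \ref{s-prelim} collects geometric tools and fixes notation for graphs. Section \ref{s-graph} counts small eigenvalues of weighted graphs, and Section \ref{s-neumann} deduces Theorem \ref{mt-2}. The two halves of Theorem \ref{mt-1} are proved in Sections \ref{s-lower} and \ref{s-upper}, and Theorem \ref{mt-3} in Section \ref{s-ratio}.

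\tableofcontents

\section{Preliminaries}\label{s-prelim}

\subsection*{Collars and bounds on $\sL_k(X_g)$} We use the Collar Lemma in the following form; see \cite[Theorem 4.1.1]{Bus10}, applied to the double if there is boundary.

\begin{lemma}[Collar Lemma]\label{collar}
For a simple closed geodesic $\gamma$ of length $\ell$ put $w(\gamma)=\arcsinh\frac{1}{\sinh(\ell/2)}$. The closed $w(\gamma)$-neighborhood of $\gamma$ is isometric to $[-w(\gamma),w(\gamma)]\times\R/\Z$ with the metric
\begin{equation}\label{fermi}
d\rho^2+\ell^2\cosh^2\rho\,dt^2,
\end{equation}
or to the half $\rho\geq0$ of it if $\gamma$ is a boundary component. Disjoint simple closed geodesics have disjoint collars.
\end{lemma}

If $\ell\leq1$ then $w(\gamma)>1$, so every closed geodesic crossing $\gamma$ is longer than $2$.

By a \emph{pair of pants} in a surface we mean an open one with geodesic boundary; two of its three cuffs may be the same geodesic. The next statement contains two quantitative forms of Bers' theorem.

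\begin{theorem}[Parlier]\label{bers}
\begin{enumerate}
\item \cite[Theorem 1.1]{Par23} A compact hyperbolic surface $Y$ with possibly empty geodesic boundary has a pants decomposition all of whose curves have length at most $\max\{\ell(\partial Y),\area(Y)\}$.
\item \cite[Theorem 1.1]{Par26} Every $X_g\in\sM_g$ has a pants decomposition of total length $\prec(g\ln g)^{3/2}$.
\end{enumerate}
\end{theorem}

Deleting one curve from a multi-geodesic lowers the number of complementary components by at most one. So $\sL_k(X)$ is at most the length of any simple closed multi-geodesic with \emph{at least} $k+1$ complementary components. In particular Part (1) gives
\begin{equation}\label{Lk-g2}
\sL_k(X_g)\prec g^2\qquad(1\leq k\leq2g-3).
\end{equation}

We shall need to straighten subsurfaces while keeping track of their areas. Below, a boundary curve of a region is counted once for each of its sides that faces the region.

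\begin{lemma}\label{straighten}
Let $Y$ be a compact hyperbolic surface, not necessarily connected, with possibly empty geodesic boundary. Let $\Gamma$ be a finite union of disjoint smooth simple closed curves in its interior. For a component $A$ of $Y\setminus\Gamma$, let $p(A)$ be the total length of the boundary curves of $A$ that lie in $\Gamma$. Then there are pairwise disjoint open subsurfaces $A^*\subset Y$ with geodesic boundary, one for each $A$ and possibly empty, such that
\[\ell(\partial A^*)\leq\ell(\partial A)\quad\text{and}\quad|\area(A^*)-\area(A)|\leq p(A).\]
\end{lemma}

\begin{proof}
Each contractible curve of $\Gamma$ bounds a disk. By the hyperbolic isoperimetric inequality, the area of this disk is at most the length of the curve. If $A$ lies in one of these disks, the smallest such disk is bounded by a boundary curve of $A$. Hence $\area(A)\leq p(A)$, and we take $A^*=\emptyset$.

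Let $\Gamma'$ be the union of the non-contractible curves of $\Gamma$. Each remaining $A$ becomes a component $A'$ of $Y\setminus\Gamma'$ after we fill in the disks bounded by its contractible boundary curves. Different $A$ give different $A'$, we have $\chi(A')\leq0$, and
\[0\leq\area(A')-\area(A)\leq p(A)-p(A').\]
A curve $c\subset\Gamma'$ lifts isometrically to an essential simple closed curve in a complete hyperbolic cylinder with metric \eqref{fermi}. Apply the formulas of Gauss-Bonnet and Stokes to the annulus between this lift and a distant circle $\{\rho=\mathrm{const}\}$. They show that the total geodesic curvature of $c$ is $\pm\int_c\ell\sinh\rho\,dt$. The form $\ell\sinh\rho\,dt$ has norm $|\tanh\rho|\leq1$, so this number is at most $\ell(c)$ in absolute value. Gauss-Bonnet on $A'$ now gives
\[\bigl|\area(A')-2\pi|\chi(A')|\bigr|\leq p(A').\]
Replace each curve of $\Gamma'$ by the geodesic in its homotopy class. The annular components $A'$ collapse, and for these we take $A^*=\emptyset$. The interiors of the others are isotopic to distinct components $A^*$ of the complement of these geodesics in the interior of $Y$; see \cite[Section 1.6 and Appendix]{Bus10}. In both cases $\area(A^*)=2\pi|\chi(A')|$ and $\ell(\partial A^*)\leq\ell(\partial A)$.
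\end{proof}

\subsection*{Eigenvalues of surfaces and of weighted graphs} The Neumann eigenvalues of a compact surface $X$ are $0=\sigma_0(X)<\sigma_1(X)\leq\cdots$, and $\sigma_m=\lambda_m$ if $X$ is closed. By the min-max principle, if $\psi_0,\dots,\psi_m$ are nonzero Lipschitz functions whose supports overlap only in sets of measure zero, then
\begin{equation}\label{minmax}
\sigma_m(X)\leq\max_i\frac{\int_X|\nabla\psi_i|^2}{\int_X\psi_i^2}.
\end{equation}

A \emph{weighted graph} $G$ is a finite set $V$ with weights $\omega_{uv}=\omega_{vu}\geq0$ for $u\neq v$. Its edges are the pairs of positive weight, and its \emph{degree} is $\max_v\sum_u\omega_{uv}$. For $f:V\to\R$ and $A\subset V$ put
\[\|f\|^2=\sum_vf(v)^2,\quad\sE(f)=\sum_{\{u,v\}}\omega_{uv}(f(u)-f(v))^2,\quad\omega(\partial A)=\sum_{u\in A,\,v\notin A}\omega_{uv}.\]
If the degree is at most $d$, then $\sE(f)\leq2d\|f\|^2$. The \emph{edge connectivity} $\tau(G)$ is the minimum of $\omega(\partial A)$ over $\emptyset\neq A\subsetneq V$, with $\tau(G)=\infty$ if $|V|=1$.

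Let $N_G(\lambda)$ be the number of eigenvalues of the form $\sE$ in $[0,\lambda]$. Equivalently, it is the largest dimension of a space of functions on which $\sE(f)\leq\lambda\|f\|^2$. Write $G[W]$ for the subgraph induced on $W\subset V$. Deleting edges decreases $\sE$, so every partition $\sP$ of $V$ satisfies
\begin{equation}\label{bracket}
N_G(\lambda)\leq\sum_{W\in\sP}N_{G[W]}(\lambda).
\end{equation}

\section{Counting small eigenvalues of weighted graphs}\label{s-graph}

The goal of this section is the following statement.

\begin{proposition}\label{manysets}
Given $d\geq1$ and $0<h\leq1$, there are $\delta,K_0>0$ with the following property. Let $G$ have degree at most $d$ and $\tau(G)\geq1$. Suppose that $0<\lambda\leq\delta$ and $j=N_G(\lambda)-1\geq1$. Then there are disjoint nonempty sets $E_1,\dots,E_s\subset V$ with
\[|E_a|\leq K_0\frac{\lambda|V|^2}{j^2},\qquad\omega(\partial E_a)\leq h|E_a|,\qquad\sum_a|E_a|\geq\frac{j}{12h}.\]
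\end{proposition}

It is a known principle that many small eigenvalues force small sets with small boundary; see \cite{Ele08,ABS15,LOT14}. What we need is the precise bound on $|E_a|$ together with the factor $\frac1h$ in the total size. Both use the assumption on $\tau(G)$.

We prepare three lemmas. The first extends Fiedler's bound \cite{Fie73} to higher eigenvalues, up to a constant. Its last step is the spectral embedding argument of Lyons-Oveis Gharan \cite{LO18}, which is also used in \cite{GLN24}.

\begin{lemma}\label{count-1}
If $\tau(G)\geq\tau>0$, then $N_G(\lambda)\leq1+2|V|\sqrt{\lambda/\tau}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $f$ have sum zero, and list its values as $f_1\geq\dots\geq f_{|V|}$. For $a<b$ we have $(f_a-f_b)^2\geq\sum_{a\leq i<b}(f_i-f_{i+1})^2$. The edges leaving the first $i$ vertices have total weight at least $\tau$. Hence $\sE(f)\geq\tau\sum_i(f_i-f_{i+1})^2$. Since $f_1\geq0\geq f_{|V|}$,
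\begin{align*}
\max f^2&\leq\sum_i\bigl(f_i|f_i|-f_{i+1}|f_{i+1}|\bigr)\\
&\leq\sum_i(f_i-f_{i+1})(|f_i|+|f_{i+1}|)\leq2\|f\|\sqrt{\sE(f)/\tau}.
\end{align*}
Let $\phi_1,\dots,\phi_j$ be orthonormal eigenfunctions for all the eigenvalues in $(0,\lambda]$. Fix $x\in V$ and take $f=\sum_i\phi_i(x)\phi_i$. Then $f(x)=\|f\|^2=\sum_i\phi_i(x)^2$ and $\sE(f)\leq\lambda\|f\|^2$. The inequality above gives $\sum_i\phi_i(x)^2\leq2\sqrt{\lambda/\tau}$. Now sum over $x$.
\end{proof}

\begin{lemma}\label{count-2}
If $\tau(G)\geq1$ and $\emptyset\neq E\subsetneq V$, then for all $\lambda>0$,
\[N_{G[E]}(\lambda)\leq2\omega(\partial E)+4|E|\sqrt\lambda.\]
\end{lemma}

\begin{proof}
Start from the partition $\{E\}$ of $E$. As long as some part $W$ has $\tau(G[W])<\frac14$, split it in two along a cut of weight less than $\frac14$. Suppose that we end with $q$ parts. Each has boundary weight at least $1$ in $G$, so $q\leq\omega(\partial E)+2\cdot\frac{q-1}{4}$. Thus $q\leq2\omega(\partial E)$. Now apply \eqref{bracket}, and Lemma \ref{count-1} with $\tau=\frac14$.
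\end{proof}

The third lemma gains a factor $\sqrt S$ over Lemma \ref{count-1} in a region where all sets of size at most $S$ expand.

\begin{lemma}\label{count-3}
Given $d\geq1$ and $0<h\leq1$, put $\kappa=\frac{h^2}{36d}$. There is $K=K(d,h)>0$ with the following property. Let $G$ have degree at most $d$ and $\tau(G)\geq1$. Let $S\geq1$ be an integer and let $U\subsetneq V$ satisfy
\[\omega(\partial A)\geq h|A|\quad\text{for all }A\subset U\text{ with }|A|\leq S.\]
Let $0<\lambda\leq\frac\kappa8$, and let $\sF$ be a space of functions supported in $U$ on which $\sE(f)\leq\lambda\|f\|^2$. Then $\dim\sF\leq K|U|\sqrt{\lambda/S}$.
\end{lemma}

\begin{proof}
\underline{Step-1:} \textit{if $f$ is supported on at most $S$ vertices of $U$, then}
\begin{equation}\label{FK-1}
\sE(f)\geq18\kappa\|f\|^2.
\end{equation}
This is Cheeger's inequality. Indeed, $18\kappa=\frac{h^2}{2d}$ and
\[h\|f\|^2\leq\int_0^\infty\omega(\partial\{f^2>t\})\,dt=\sum_{\{u,v\}}\omega_{uv}|f(u)^2-f(v)^2|\leq\sqrt{2d\,\sE(f)}\,\|f\|.\]

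\underline{Step-2:} \textit{if $f\geq0$ is supported on at most $s$ vertices of $U$, where $s\geq S$ is real, then}
\begin{equation}\label{FK-2}
\sE(f)\geq\frac{\kappa S}{s^2}\|f\|^2.
\end{equation}
List the values of $f$ as $f_1\geq f_2\geq\cdots$, continued by zeros, and put $\theta_i=f_{iS+1}$. Then $\theta_0=\max f$, and $\theta_q=0$ for $q=\lceil s/S\rceil\leq2s/S$. For $0\leq i<q$ let $F_i=\min\{\max\{f,\theta_{i+1}\},\theta_i\}$. Along any edge the increments of the $F_i$ have a common sign and add up to that of $f$. So $\sum_i\sE(F_i)\leq\sE(f)$. We claim that
\[\sE(F_i)\geq2\kappa(\theta_i-\theta_{i+1})^2.\]
We may assume that $\eta=\frac13(\theta_i-\theta_{i+1})>0$. Suppose first that $f$ takes a value in $[\theta_{i+1}+\eta,\theta_i-\eta]$. The function $\psi=\min\{F_i-\theta_{i+1},\theta_i-F_i\}$ is supported on $\{\theta_{i+1}<f<\theta_i\}$, which consists of fewer than $S$ vertices of $U$. By \eqref{FK-1},
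\[\sE(F_i)\geq\sE(\psi)\geq18\kappa\|\psi\|^2\geq18\kappa\eta^2.\]
Suppose next that $f$ takes no such value. The set $\{f>\theta_i-\eta\}$ is nonempty, and it is not all of $V$ because $U\neq V$. Along each edge leaving it, $F_i$ changes by at least $\eta$. Since $\tau(G)\geq1$, we get $\sE(F_i)\geq\eta^2\geq18\kappa\eta^2$. This proves the claim. Therefore
\[\|f\|^2\leq s\theta_0^2\leq sq\sum_{i<q}(\theta_i-\theta_{i+1})^2\leq\frac{s^2}{\kappa S}\sE(f).\]

\underline{Step-3:} \textit{a heat trace estimate.} We pass from \eqref{FK-1} and \eqref{FK-2} to the heat kernel by Nash's method, as in \cite{Gri94,GMT06}. Let $\Delta_U$ be the operator of the form $\sE$ restricted to functions supported in $U$. For $x\in U$ put $u_t=e^{-t\Delta_U}\mathbf 1_{\{x\}}$ and $I(t)=\|u_t\|^2$. Then $u_t\geq0$, $\sum_vu_t(v)\leq1$, $I(0)=1$ and $I'=-2\sE(u_t)$.

The function $\psi=\max\{u_t-I/4,0\}$ is supported on at most $4/I$ vertices. Also $\sE(\psi)\leq\sE(u_t)$, and $\|\psi\|^2\geq I/2$ because $\psi^2\geq u_t^2-u_tI/2$. So Step-1 and Step-2 give
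\[I'\leq-\kappa I\ \text{ if }I\geq\tfrac4S,\qquad I'\leq-\tfrac{\kappa S}{16}I^3\ \text{ if }I\leq\tfrac4S.\]
Hence $I\leq4/S$ from time $\frac{\ln S}{\kappa}$ on, and from then on $(I^{-2})'\geq\kappa S/8$. At time $T=\frac{\ln S}{\kappa}+\frac1\lambda$ we obtain $I(T)\leq\min\{4/S,\sqrt{8\lambda/(\kappa S)}\}$.

The sum of $I(T)$ over $x\in U$ is the trace of $e^{-2T\Delta_U}$, which is at least $e^{-2\lambda T}\dim\sF$. Thus
\[\dim\sF\leq e^2S^{2\lambda/\kappa}\,|U|\min\left\{\frac4S,\sqrt{\frac{8\lambda}{\kappa S}}\right\}.\]
If $S\leq\lambda^{-2}$, then $S^{2\lambda/\kappa}\leq\lambda^{-4\lambda/\kappa}\leq e^{4/\kappa}$, and we use the second term of the minimum. If $S>\lambda^{-2}$, we use the first term and $S^{2\lambda/\kappa-1}\leq S^{-3/4}\leq\sqrt{\lambda/S}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{manysets}]
With $\kappa$ and $K$ from Lemma \ref{count-3}, put
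\[M=2+\frac{4d}{h^2},\qquad\delta=\min\left\{\frac{h^2}{2},\frac{\kappa}{16M}\right\},\qquad S=\left\lceil\frac{8K^2M\lambda|V|^2}{j^2}\right\rceil.\]
Lemma \ref{count-1} gives $\lambda|V|^2/j^2\geq\frac14$. So $S\leq K_0\lambda|V|^2/j^2$ with $K_0=8K^2M+4$. Take a maximal family of disjoint nonempty sets $E_a$ with $|E_a|\leq S$ and $\omega(\partial E_a)\leq h|E_a|$, and let $E$ be its union. We must show that $|E|\geq\frac{j}{12h}$. If $E=V$, this follows from $j\leq2|V|\sqrt\lambda\leq2h|V|$.

Otherwise fix $v_0\notin E$ and put $U=V\setminus(E\cup\{v_0\})$. By maximality, $U$ satisfies the hypothesis of Lemma \ref{count-3}. Consider the $(j+1)$-dimensional span of the eigenfunctions of $G$ with eigenvalue at most $\lambda$. Let $\sF$ consist of those $f$ in it such that $f(v_0)=0$ and $f|_E$ is orthogonal to all eigenfunctions of $G[E]$ with eigenvalue at most $h^2$. The second condition is void if $E=\emptyset$. Since $\omega(\partial E)\leq h|E|$, Lemma \ref{count-2} gives
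\[\dim\sF\geq j-6h|E|.\]
For $f\in\sF$ we have
\[\|f\mathbf 1_E\|^2\leq h^{-2}\sE(f)\leq h^{-2}\lambda\|f\|^2\leq\tfrac12\|f\|^2.\]
As $f\mathbf 1_U=f-f\mathbf 1_E$, it follows that $\|f\mathbf 1_U\|^2\geq\frac12\|f\|^2$ and
\[\sE(f\mathbf 1_U)\leq2\sE(f)+4d\|f\mathbf 1_E\|^2\leq M\lambda\|f\|^2\leq2M\lambda\|f\mathbf 1_U\|^2.\]
So $f\mapsto f\mathbf 1_U$ is injective on $\sF$, and Lemma \ref{count-3} applies to its image with $2M\lambda$ in place of $\lambda$. We conclude that
\[j-6h|E|\leq K|V|\sqrt{2M\lambda/S}\leq\frac j2.\qedhere\]
\end{proof}

\section{Uniform lower bounds for Neumann eigenvalues}\label{s-neumann}

Throughout this section $X$ is as in Theorem \ref{mt-2}. We may assume $L\geq1$, and all constants depend only on $L$. Let $\sS$ consist of the boundary geodesics of $X$ and the interior simple closed geodesics of length at most $1$. By Lemma \ref{collar}, these curves are pairwise disjoint, and so are their collars.

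We first attach a weighted graph to $X$. The construction combines the usual discretization by a net (see e.g.\ \cite{Man05}) with the graph of short geodesics used by Burger \cite{Bur90}. We give the details because the constants must not depend on the topology or on the systole.

\begin{proposition}\label{discrete}
There are a weighted graph $G$ with vertex set $V$ and compact cells $Q_v$ $(v\in V)$, bounded by finitely many geodesic and circular arcs, with the following properties.
\begin{enumerate}
\item The cells cover $X$ and have disjoint interiors. Each has area $\asymp1$ and perimeter $\prec1$.
\item Each side in $X$ of each $\gamma\in\sS$ has a neighborhood lying in a single cell, and this cell is contained in the corresponding half collar.
\item Two vertices are adjacent exactly when their cells meet. The two cells at an interior $\gamma\in\sS$ are joined by an edge of weight $\ell(\gamma)$, called a \emph{core edge}. All other edges have weight $1$.
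\item $G$ is connected, has degree $\prec1$, and $\ell(Q_u\cap Q_v)\prec\omega_{uv}$ for $u\neq v$.
\item There are constants $c_1,C_1>0$ such that, for every $m\geq1$ with $\sigma_m(X)\leq c_1$, we have $N_G(C_1\sigma_m(X))\geq m+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step-1:} \textit{the cells.} Put $r=\frac1{10}\min\{1,\arcsinh\frac{1}{\sinh(L/2)}\}$. Let $Z$ be the closure of the complement of the collars of the curves in $\sS$. A point $x\in Z$ is at distance at least $10r$ from these curves. Moreover $B(x,4r)$ is an embedded disk. Otherwise a shortest geodesic loop at $x$ would have length $2\iota<1$, and so be homotopic to some $\gamma\in\sS$. This would give $\sinh\iota\geq\sinh\frac{\ell(\gamma)}{2}\cosh w(\gamma)>1$, which is false.

Choose a maximal set of points $x_v\in Z$ at mutual distances at least $r$. The open disks $B(x_v,r)$ cover $Z$, and the disks $B(x_v,r/2)$ are disjoint. We define cells $Q_v$ of two kinds, together with larger sets $R_v\supset Q_v$.
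\begin{itemize}
\item For each $x_v$, the \emph{disk cell} $Q_v$ consists of the points of $\overline B(x_v,r)$ that are at least as close to $x_v$ as to any other $x_u$. It is convex and contains $B(x_v,r/2)$. Put $R_v=B(x_v,2r)$.
\item For each half collar $H$ of a curve in $\sS$ we add a vertex $v$. Its \emph{collar cell} $Q_v$ is the closure of $H\setminus\bigcup_u\overline B(x_u,r)$. Put $R_v=H$.
\end{itemize}
A half collar of width $w$ around a geodesic of length $\ell\leq L$ has area $\ell\sinh w=\ell/\sinh(\ell/2)\asymp1$. Its cell contains $\{0\leq\rho\leq w-r\}$, whose area is also $\asymp1$. So (2) holds, and all $Q_v$ and $R_v$ have area $\asymp1$. Define the weights by (3). The graph is connected because $X$ is. Since the disks $B(x_v,r/2)$ are disjoint, each point of $X$ lies in $\prec1$ of the sets $R_v$.

Let $\{u,v\}$ be an edge which is not a core edge. One of its cells, say $Q_u$, is a disk cell. Take $y\in Q_u\cap Q_v$, so that $B(y,r)\subset R_u$. If $Q_v$ is a disk cell, then also $B(y,r)\subset R_v$. If it is a collar cell, then $w-r\leq\rho(y)\leq w$. Moving $y$ a distance $r/2$ towards the core, we find a disk of radius $r/2$ in $B(y,r)\cap R_v$. In both cases
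\begin{equation}\label{overlap}
\area(R_u\cap R_v)\succ1.
\end{equation}
Together with the bounded overlap of the $R_v$, this shows that each vertex has $\prec1$ neighbors. A disk cell has perimeter at most $2\pi\sinh r$, and two collar cells can meet only along their common geodesic. This proves (1) and (4).

\underline{Step-2:} \textit{comparison of eigenvalues.} To a smooth function $f$ on $X$ we associate a function $\hat f$ on $V$, linearly in $f$, such that
\begin{equation}\label{poincare}
\int_{R_v}(f-\hat f(v))^2\prec\int_{R_v}|\nabla f|^2.
\end{equation}
For a disk cell let $\hat f(v)$ be the mean of $f$ on $R_v$. Then \eqref{poincare} is the Poincar\'e inequality on a fixed hyperbolic disk.

For a collar cell put $F(\rho)=\int_0^1f(\rho,t)\,dt$ and $\hat f(v)=F(w)$. The circles $\{\rho=\mathrm{const}\}$ have length at most $\ell\cosh w=\ell\coth(\ell/2)\leq L+2$. So Wirtinger's inequality gives $\int_{R_v}(f-F)^2\prec\int_{R_v}|\nabla f|^2$. For $\varphi=F-F(w)$, integration by parts gives $\int_0^w\varphi^2\cosh\rho\,d\rho=-2\int_0^w\varphi\varphi'\sinh\rho\,d\rho$. By Cauchy-Schwarz,
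\[\ell\int_0^w\varphi^2\cosh\rho\,d\rho\leq4\ell\int_0^w(F')^2\cosh\rho\,d\rho\leq4\int_{R_v}|\nabla f|^2.\]
This proves \eqref{poincare}.

We claim that every edge satisfies
\[\omega_{uv}(\hat f(u)-\hat f(v))^2\prec\int_{R_u\cup R_v}|\nabla f|^2.\]
For an edge which is not a core edge, this follows from \eqref{overlap} and \eqref{poincare}. For a core edge, define $F$ as above on the full collar. Then
\[\ell\,(F(w)-F(-w))^2\leq\int_\R\frac{d\rho}{\cosh\rho}\cdot\ell\int_{-w}^w(F')^2\cosh\rho\,d\rho\leq\pi\int_{R_u\cup R_v}|\nabla f|^2.\]
Summing over edges, and summing \eqref{poincare} over vertices, we find a constant $C$ with
\[\sE(\hat f)\leq C\int_X|\nabla f|^2\quad\text{and}\quad\int_Xf^2\leq C\|\hat f\|^2+C\int_X|\nabla f|^2.\]
Suppose that $\sigma_m(X)\leq c_1:=\frac1{2C}$, and let $f$ lie in the span of the first $m+1$ Neumann eigenfunctions. Then $\int_Xf^2\leq2C\|\hat f\|^2$. So $f\mapsto\hat f$ is injective on this span, and $\sE(\hat f)\leq2C^2\sigma_m(X)\|\hat f\|^2$ there. This proves (5).
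\end{proof}

Call a nonempty set $W\subset V$ a \emph{block} if $G[W]$ is connected and every edge leaving $W$ is a core edge. Then $Y(W)=\bigcup_{v\in W}Q_v$ is a compact subsurface with geodesic boundary. So $n(W)=\frac1{2\pi}\area(Y(W))$ is a positive integer, and $|W|\asymp n(W)$.

If $\tau(G[W])<1$, a lightest cut of $G[W]$ contains only core edges. Both sides of a lightest cut of a connected graph are connected. So this cut splits $W$ into two blocks, and it splits $Y(W)$ along a multi-geodesic of length $\tau(G[W])$. In particular,
\begin{equation}\label{n=1}
n(W)=1\quad\text{implies}\quad\tau(G[W])\geq1.
\end{equation}
The next proposition deals with the blocks that cannot be split in this way.

\begin{proposition}\label{manypants}
There is a constant $\delta_0>0$ with the following property. Let $W$ be a block with $\tau(G[W])\geq1$, let $0<\lambda\leq\delta_0$, and put $j=N_{G[W]}(\lambda)-1$. Then $j\leq\frac12(n(W)-1)$. If $j\geq1$, then $Y(W)$ contains $j$ disjoint pairs of pants, each of boundary length
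\[\prec\frac{\lambda\,(n(W)-1)^2}{j^2}.\]
\end{proposition}

\begin{proof}
By Lemma \ref{count-1}, $j\leq2|W|\sqrt\lambda\leq\frac14n(W)$ if $\delta_0$ is small. Since $j$ is an integer, $j\leq\frac12(n(W)-1)$. Now let $j\geq1$. Then $n(W)\geq2$, and so $|W|\prec n(W)-1$.

By Proposition \ref{discrete} there are constants $a_0,b_0>0$ with $\area(Q_v)\geq a_0$ and $\ell(Q_u\cap Q_v)\leq b_0\omega_{uv}$. Apply Proposition \ref{manysets} to $G[W]$ with
\[h=\min\left\{1,\ \frac{a_0}{8b_0},\ \frac{a_0}{96\pi}\right\},\]
taking $\delta_0$ no larger than the corresponding $\delta$. We obtain sets $E_a\subset W$. Put $\Omega_a=\bigcup_{v\in E_a}Q_v$. Its frontier in $Y(W)$ is a finite union of arcs of total length at most $b_0h|E_a|$. By Proposition \ref{discrete}(2), this frontier misses $\partial Y(W)$.

Push each frontier slightly into its own $\Omega_a$ and round off the corners. This gives pairwise disjoint compact subsurfaces $A_a\subset\Omega_a$, possibly disconnected. We can arrange that $\area(A_a)\geq\frac12a_0|E_a|$, and that the frontier of $A_a$ consists of smooth simple closed curves of total length at most $2b_0h|E_a|\leq\frac14a_0|E_a|$.

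Apply Lemma \ref{straighten} to the union $\Gamma$ of these frontiers. The components of the $A_a$ give disjoint subsurfaces $A^*\subset Y(W)$ with geodesic boundary, whose total area is at least
\[\sum_a\left(\frac{a_0}{2}-\frac{a_0}{4}\right)|E_a|\geq\frac{a_0j}{48h}\geq2\pi j.\]
Each $A^*$ coming from $A_a$ has area and boundary length $\prec|E_a|\prec\lambda|W|^2/j^2$. Decompose all nonempty $A^*$ using Theorem \ref{bers}(1). A pair of pants has area $2\pi$, so we get at least $j$ pairs of pants, each of boundary length $\prec\lambda|W|^2/j^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
There is nothing to prove if $\sigma_m(X)\geq\min\{c_1,\delta_0/C_1\}$. Otherwise put $\lambda=C_1\sigma_m(X)$, so that $\lambda\leq\delta_0$ and $N_G(\lambda)\geq m+1$. We will show that
\begin{equation}\label{mainsum}
\sL_k(X)\prec\lambda\sum_{i=1}^k\left(\frac{n-i}{m+1-i}\right)^2.
\end{equation}
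This suffices. Indeed $\frac{n-i}{m+1-i}\leq1+\frac{n-m}{m+1-i}$, so the sum is at most
\[2k+2(n-m)^2\sum_{s=m-k+1}^m\frac{2}{s(s+1)}=2k+\frac{4k(n-m)^2}{(m+1)(m-k+1)}\leq4D_n(k,m).\]

We define partitions $\sP_i$ of $V$ into $i$ blocks, starting from $\sP_1=\{V\}$. Put $\tau_i=\min_{W\in\sP_i}\tau(G[W])>0$. If $\tau_i<1$, we obtain $\sP_{i+1}$ by splitting one block along a cut of weight $\tau_i$. The process stops at some $p\leq n$ with $\tau_p\geq1$. The subsurfaces $Y(W)$, $W\in\sP_i$, are separated from each other by curves of $\sS$ of total length $\tau_1+\dots+\tau_{i-1}$. Also
\[\sum_{W\in\sP_i}(n(W)-1)=n-i.\]

Let $i<p$ and $W\in\sP_i$. We have
\[N_{G[W]}(\lambda)-1\prec(n(W)-1)\sqrt{\lambda/\tau_i}.\]
For $n(W)\geq2$ this is Lemma \ref{count-1}. For $n(W)=1$ the left side vanishes, by \eqref{n=1} and Proposition \ref{manypants}. Summing over $W$ and using \eqref{bracket} gives $m+1-i\prec(n-i)\sqrt{\lambda/\tau_i}$. Therefore
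\begin{equation}\label{cost-1}
\tau_i\prec\lambda\left(\frac{n-i}{m+1-i}\right)^2\qquad\text{for }1\leq i\leq\min\{k,p-1\}.
\end{equation}

\underline{Case-1:} \textit{$k<p$.} Then $\sL_k(X)\leq\tau_1+\dots+\tau_k$, and \eqref{mainsum} follows from \eqref{cost-1}.

\underline{Case-2:} \textit{$k\geq p$.} For $W\in\sP_p$ put $j_W=N_{G[W]}(\lambda)-1$, and let $J=\sum_Wj_W$. By \eqref{bracket} and Proposition \ref{manypants},
\[m+1-p\leq J\leq\tfrac12(n-p).\]
In particular $n-p\leq2(n-i)$ for all $i\leq m$.

Take the $j_W$ pairs of pants that Proposition \ref{manypants} provides in each $Y(W)$. List all $J$ of them in order of boundary length, and call these lengths $b_p\leq b_{p+1}\leq\dots\leq b_{p+J-1}$. Fix $i$ with $p\leq i\leq k$. At least $p+J-i\geq m+1-i$ of the pairs of pants have boundary length at least $b_i$. If $Y(W)$ contains one of these, then Proposition \ref{manypants} gives $j_W\prec(n(W)-1)\sqrt{\lambda/b_i}$. Summing over such $W$ yields $m+1-i\prec(n-p)\sqrt{\lambda/b_i}$. Therefore
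\begin{equation}\label{cost-2}
b_i\prec\lambda\left(\frac{n-i}{m+1-i}\right)^2\qquad\text{for }p\leq i\leq k.
\end{equation}

Cut $X$ along the curves separating the blocks of $\sP_p$, and along the cuffs of the first $k+1-p$ pairs of pants in the list. No two of these geodesics cross, because the pairs of pants are disjoint and each lies in one $Y(W)$. Each chosen pair of pants gives one component of the complement. Since $j_W<n(W)$, each of the $p$ subsurfaces $Y(W)$ contains at least one further component. So there are at least $k+1$ components, and
\[\sL_k(X)\leq\sum_{i=1}^{p-1}\tau_i+\sum_{i=p}^kb_i.\]
Now \eqref{mainsum} follows from \eqref{cost-1} and \eqref{cost-2}.
\end{proof}

\section{Optimal lower bounds for the first $2g-3$ eigenvalues}\label{s-lower}

From now on surfaces are closed and $n=2g-2$. We use Section \ref{s-neumann} with $L=1$, so all constants are universal.

\begin{theorem}[Optimal lower bound]\label{mt-lb}
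Let $g\geq2$ and $1\leq k\leq m\leq2g-3$. Every $X_g\in\sM_g$ satisfies
\[\lambda_m(X_g)\succ\min\left\{1,\ \frac{\sL_k(X_g)}{D_n(k,m)}\right\}.\]
Moreover, there is $\mathcal X\in\sM_g$ with $\sL_k(\mathcal X)<2$ and $\lambda_m(\mathcal X)\asymp\frac{\sL_k(\mathcal X)}{D_n(k,m)}$.
\end{theorem}

All our examples have the shape used in \cite{WX22b}, with other choices of lengths.

\begin{con*}[chains of pants]
Arrange pairs of pants $P_1,\dots,P_n$ in a row. Glue $P_i$ to $P_{i+1}$ along one cuff if $i$ is odd, and along two cuffs if $i$ is even. Let $\Gamma_i$ be this set of one or two curves. Glue the two free cuffs of $P_1$ to each other, and likewise for $P_n$. The result is a closed surface of genus $g$. We always take cuff lengths at most $1$, and the twists are arbitrary. Two facts will be used:
\begin{itemize}
\item every simple closed geodesic other than a cuff crosses a cuff, and so is longer than $2$;
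\item a set of cuffs cuts the surface into $k+1$ components exactly when it contains precisely $k$ of the sets $\Gamma_1,\dots,\Gamma_{n-1}$.
\end{itemize}
\end{con*}

\begin{proof}[Proof of Theorem \ref{mt-lb}]
The inequality is Theorem \ref{mt-2}. For the example put $\epsilon=\frac1n$ and fix an integer $j\in[1,k]$. Let $X^{(j)}$ be the chain in which the curves of $\Gamma_1,\dots,\Gamma_{k-j}$ have length $\epsilon/n^2$ and all other cuffs have length $\epsilon$. Cutting along $\Gamma_1,\dots,\Gamma_k$ shows that $\sL_k(X^{(j)})\leq2k\epsilon<2$. So a multi-geodesic realizing $\sL_k(X^{(j)})$ consists of cuffs, and it contains at least $j$ sets $\Gamma_i$ with $i>k-j$. Thus
\[j\epsilon\leq\sL_k(X^{(j)})<2.\]

To a string of $b$ consecutive pairs of pants we associate a test function $\psi$ supported on it. On the $s$-th pair of pants of the string, $\psi$ equals $\min\{s,b+1-s\}$ at all points at distance at least $1$ from $\bigcup_i\Gamma_i$. On a set $\Gamma_i$ inside the string it equals the mean of the two adjacent values. On a set $\Gamma_i$ bounding the string it equals $0$. On the half collars of width $1$ in between, it is linear in $\rho$. These half collars occupy area at most $3\sinh1<2\pi$ in each pair of pants, so $\int\psi^2\succ b^3$. Since $|\nabla\psi|\leq1$, the energy $\int|\nabla\psi|^2$ is at most a constant times the total length of the $\Gamma_i$ inside or bounding the string.

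Put $n'=n-k+j$, $m'=m+1-k+j$ and $b=\lfloor n'/m'\rfloor\geq1$. Regard each of $P_1,\dots,P_{k-j}$ as a string of length one. Its function has Rayleigh quotient $\prec\epsilon/n^2\leq\epsilon/b^2$. Among the other $n'$ pairs of pants choose $m'$ disjoint strings of length $b$. Their functions have Rayleigh quotient $\prec\epsilon/b^2$. This makes $m+1$ functions, and \eqref{minmax} gives $\lambda_m(X^{(j)})\prec\epsilon(m'/n')^2$. Hence
\[\frac{\sL_k(X^{(j)})}{\lambda_m(X^{(j)})}\succ j\left(\frac{n-k+j}{m+1-k+j}\right)^2.\]
For $j=k$ the right side is at least $k$. For $j=\min\{k,m-k+1\}$ we have $j\geq k(m-k+1)/m$, and the right side is at least
\[\frac{k(m-k+1)}{m}\cdot\frac{(n-m)^2}{4(m-k+1)^2}=\frac{k(n-m)^2}{4m(m-k+1)}.\]
So one of these two surfaces, which we call $\mathcal X$, has $\lambda_m(\mathcal X)\prec\sL_k(\mathcal X)/D_n(k,m)$. The reverse inequality follows from Theorem \ref{mt-2}, because $\sL_k(\mathcal X)<2\leq2D_n(k,m)$.
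\end{proof}

\begin{rem*}
If $2k\leq2g-3$, then $D_n(k,2k)=k+\frac{(n-2k)^2}{2(k+1)}\asymp\frac{g^2}{k}$. So \eqref{doubled} holds and is optimal in this range. If $2k\geq2g-2$, then \eqref{doubled} follows from $\lambda_{2g-2}>\frac14$ \cite{OR09}.
\end{rem*}

\section{Optimal upper bounds for the first $2g-3$ eigenvalues}\label{s-upper}

\begin{theorem}[Optimal upper bound]\label{mt-ub}
Let $g\geq2$ and $k\in[1,2g-3]$. Every $X_g\in\sM_g$ satisfies
\[\lambda_k(X_g)\prec\min\{1,\sL_k(X_g)\}.\]
Moreover, there is $\mathcal Y_{g,k}\in\sM_g$ with $\lambda_k(\mathcal Y_{g,k})\asymp\sL_k(\mathcal Y_{g,k})$.
\end{theorem}

\begin{proof}
A pair of pants is the union of two ideal triangles spiralling towards its cuffs, so it contains an embedded disk of radius $\frac12\ln3$. Thus $X_g$ contains $2g-2$ disjoint disks of this radius. Applying \eqref{minmax} to their first Dirichlet eigenfunctions gives $\lambda_{2g-3}(X_g)\prec1$.

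Suppose now that $\sL_k(X_g)\leq1$. Let $M_0,\dots,M_k$ be the components cut out by a multi-geodesic realizing it. Put $\psi_i=\min\{1,\dist(\cdot,\partial M_i)\}$ on $M_i$, and $\psi_i=0$ elsewhere. By Lemma \ref{collar}, the part of $M_i$ where $\psi_i<1$ has area at most $2\sinh(1)\sL_k(X_g)$. Hence
\[\int|\nabla\psi_i|^2\leq2\sinh(1)\sL_k(X_g)\quad\text{and}\quad\int\psi_i^2\geq2\pi-2\sinh(1)>0.\]
So $\lambda_k(X_g)\prec\sL_k(X_g)$ by \eqref{minmax}. This proves the inequality.

For the example put $\epsilon=g^{-2}$ and choose a curve $\gamma\in\Gamma_k$. Let $\mathcal Y_{g,k}$ be the chain in which $\gamma$ has length $\epsilon$, the other curves of $\Gamma_1,\dots,\Gamma_k$ have length $\epsilon/k$, and all remaining cuffs have length $1$. Then $\sL_k(\mathcal Y_{g,k})\leq3\epsilon$, and it remains to show that $\lambda_k(\mathcal Y_{g,k})\succ\epsilon$.

Let $G$ be the graph of Proposition \ref{discrete}. Here $\sS$ is the set of cuffs, so each cell lies in the closure of one $P_i$. For $1\leq i\leq k$ let $W_i$ be the set of cells of $P_i$, and let $W_0$ be the set of all other cells. Each $G[W_i]$ is connected and has all its weights equal to $1$. By Cauchy-Schwarz along a path, any $x,y\in W_i$ satisfy
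\[(f(x)-f(y))^2\leq|W_i|\,\sE_{G[W_i]}(f).\]
Since $|W_i|\prec1$ for $i\geq1$, the graphs $G[W_1],\dots,G[W_{k-1}]$ have first positive eigenvalue $\succ1$.

Put $W=W_0\cup W_k$. The core edge of $\gamma$ has weight $\epsilon$ and joins some $u\in W_0$ to a vertex of $W_k$. Since $|W_0|\prec g$,
\[\sum_{x\in W}(f(x)-f(u))^2\leq\left(|W_0|^2+2|W_k|^2+\frac{2|W_k|}{\epsilon}\right)\sE_{G[W]}(f)\prec\frac{\sE_{G[W]}(f)}{\epsilon}.\]
So $G[W]$ has first positive eigenvalue $\succ\epsilon$. Applying \eqref{bracket} to the partition $\{W_1,\dots,W_{k-1},W\}$ gives $N_G(c\epsilon)\leq k$ for a universal $c>0$. By Proposition \ref{discrete}(5), $\lambda_k(\mathcal Y_{g,k})\geq\min\{c_1,c\epsilon/C_1\}\succ\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
We have $D_n(k,k)=(2g-2-k)^2+k\prec g^2$. So the lower bound follows from Theorem \ref{mt-lb} with $m=k$ and \eqref{Lk-g2}, and the same theorem provides $\mathcal X_{g,k}$. The remaining assertions are in Theorem \ref{mt-ub}.
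\end{proof}

\section{Bounds on $\frac{\lambda_k(X_g)}{\sL_k(X_g)}$ over moduli space}\label{s-ratio}

A multi-geodesic with $k+1$ complementary components has at least $k$ curves. Hence $\sL_k(X_g)\geq k\cdot\sys(X_g)$, where $\sys(X_g)$ is the length of a shortest closed geodesic. By Buser-Sarnak \cite{BS94}, for every $g\geq2$ there is a surface in $\sM_g$ with $\sys\succ\ln g$. Therefore
\begin{equation}\label{Lmax}
\sL_k^{\max}(g)\succ k\ln g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mt-3}]
Theorem \ref{mt-ub} gives $\beta_k(g)\asymp1$. By Theorem \ref{mt-lb} with $m=k$ and by \eqref{Lmax}, every $X_g$ satisfies
\[\frac{\sL_k(X_g)}{\lambda_k(X_g)}\prec\max\left\{\sL_k(X_g),\ (n-k)^2+k\right\}\prec(n-k)^2+\sL_k^{\max}(g).\]
Conversely, the surface $\mathcal X_{g,k}$ shows that $\alpha_k(g)^{-1}\succ(n-k)^2$. The bound $\lambda_k\prec1$ of Theorem \ref{mt-ub} shows that $\alpha_k(g)^{-1}\succ\sL_k^{\max}(g)$. This proves the formula for $\alpha_k(g)$.

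By Theorem \ref{bers}(2) we have $\sL_k^{\max}(g)\prec(g\ln g)^{3/2}$, which gives Part (1).

For Part (2), suppose first that $k\leq g$. Then $n-k\succ g$, and so $\frac{g^2}{k}\alpha_k(g)\prec\frac1k$. If $k>g$, then \eqref{Lmax} gives $\frac{g^2}{k}\alpha_k(g)\prec\frac1{\ln g}$. In both cases $\frac{g^2}{k}\alpha_k(g)\prec\frac1{\ln(k+1)}$. So the inequality in the question fails along every unbounded sequence $k(g)$. Along a bounded sequence it follows from Theorem \ref{mt-1}.
\end{proof}

\begin{rem*}
The minimum with $1$ cannot be removed from Theorem \ref{mt-2}. For $k=m=2g-3$ we have $D_n(k,m)\asymp g$ and $\lambda_m\prec1$, whereas $\sL_k^{\max}(g)\succ g\ln g$.
\end{rem*}

\end{document}
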